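\documentclass[12pt]{article}
\usepackage{amssymb,amsmath,amsfonts,amsthm}
\usepackage[a4paper,vmargin={3cm,3cm},hmargin={2.5cm,2.5cm}]{geometry}
\usepackage{enumitem}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{eg}[thm]{Example}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}

\newcommand{\e}{{\rm e}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\E}{{\rm E}}
\newcommand{\Pp}{{\rm P}}
\newcommand{\Bt}{{\rm B}}
\newcommand{\Sp}{\mathsf{S}}
\newcommand{\NN}{\mathbf{N}}
\newcommand{\mm}{\mathfrak{m}}
\newcommand{\nn}{\mathfrak{n}}
\newcommand{\ta}{\tilde{\alpha}}
\newcommand{\ind}[1]{\mathbf{1}_{\{#1\}}}

\begin{document}
\title{\textsc{Growth-fragmentation processes and the rigidity of their genealogical trees}}
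\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The genealogy of a self-similar growth-fragmentation that dies out is a compact real tree, which records when cells divide but not how large they are. We prove that one sample of this tree determines the index of self-similarity and, up to a constant factor, the cumulant function $\kappa$, with a single family of exceptions. Precisely, trees with different characteristics have mutually singular laws, unless both are Brownian trees up to a change of measure and of scale. We also find all the growth-fragmentations whose genealogy is Brownian in this sense. No regularity of the L\'evy measure is assumed.
\end{abstract}
{\bf 2020 Mathematics Subject Classification:} 60J80, 60G18, 60G30, 60G51.

\section{Introduction}\label{sec:intro}

A {\it growth-fragmentation process}, in the sense of Bertoin \cite{Ber17}, describes a population of cells that change in size and divide in two. The size of one cell follows a Markov process $X$. Each negative jump of $X$ is a division: the lost mass becomes a daughter, which starts an independent copy of the same dynamics. When $X$ is self-similar and small cells live fast, the population dies out and its genealogy is a compact real tree \cite{RW,BCR}. These trees include the binary fragmentation trees of \cite{HM} and the trees obtained by slicing random planar maps at heights \cite{BBCK}.

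Different cell processes may produce the same population. By extending the bifurcators of Pitman and Winkel \cite{PW}, Shi \cite{Shi} proved that the law of a self-similar growth-fragmentation is characterized by its index and its cumulant function. Bertoin, Curien and Riera \cite[Theorem 5.13]{BCR} obtained the analogous statement for trees decorated with the sizes, in the larger class of self-similar Markov trees; see \cite{CHQ} for the critical case.

These results concern an observer who knows the law of the process, sizes included. We consider an observer who has only one sample and sees no sizes, only the genealogical tree as a metric space. Some information must be lost. Indeed, \cite{BCR} exhibits three Markovian decorations of variants of the Brownian tree: by the masses of subtrees, by their heights, and by the displacements of a planar Brownian excursion \cite{ADS}. Our main result says that, for growth-fragmentations, the Brownian tree is the only obstruction:

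{\it A single genealogical tree determines the growth-fragmentation that produced it, up to the choice of units, unless it is a Brownian tree.}

Let us set up the precise statement. Let $\xi$ be a L\'evy process with L\'evy measure $\Lambda$, possibly killed, and write $\E[\e^{q\xi(t)}]=\e^{t\Phi(q)}$. As in \cite{BBCK} we allow positive jumps, which create no daughter. The {\it cumulant} is the convex function
\[
\kappa(q):=\Phi(q)+\int_{(-\infty,0)}(1-\e^y)^q\,\Lambda(dy)\in(-\infty,\infty],\qquad q\ge0 .
\]
The {\it dislocation measure} $\nu$ is the sum of the images of $\Lambda|_{(-\infty,0)}$ by $y\mapsto \e^y$ and by $y\mapsto1-\e^y$. It is a measure on $(0,1)$, invariant under $u\mapsto1-u$, and it is determined by $\kappa$ (see \cite[Lemma 2.1]{Shi}). We assume throughout that
\begin{equation}\label{eq:H}
\kappa(0)>0\qquad\text{and}\qquad \kappa<0\text{ on some non-empty open interval.}
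\end{equation}
The first condition means that there are infinitely many divisions with positive probability. Without positive jumps, the second is the usual non-explosion condition of \cite{Ber17,Shi}.

Fix $\alpha>0$, which is $-\alpha$ in the convention of \cite{Ber17,Shi}. A cell of initial size $x$ has size $x\e^{\xi(\tau)}$ at age $x^\alpha\int_0^\tau\e^{\alpha\xi(l)}dl$. Represent each cell by a segment whose length is its lifetime, glue each daughter to her mother at the point of her birth, and take the completion. This gives the {\it genealogical tree} $\T$, which we regard as a rooted metric space with no further structure. Let $H$ be its height. We call the rescaled tree $\T/H$ the {\it shape} of $\T$; its law does not depend on $x$. We say that $\T$ is {\it infinite} if it has infinitely many branch points, which is almost sure when $\nu$ is infinite.

\begin{defn}\label{defn:B}
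The pair $(\kappa,\alpha)$ is of {\bf Brownian type} if, for some $C>0$,
\[
\nu(du)=\frac{C\,du}{(u(1-u))^{1+\alpha}}\qquad\text{and}\qquad \inf\{q>0:\kappa(q)<0\}=2\alpha .
\]
\end{defn}

Let $(\tilde\kappa,\ta)$ be a second pair that satisfies \eqref{eq:H}, with genealogical tree $\tilde\T$.

\begin{thm}[Rigidity]\label{thm:1}
Condition $\T$ and $\tilde\T$ to be infinite. The following statements are equivalent:
\begin{enumerate}[label=(\roman*)]
\item the laws of their shapes are not mutually singular;
\item the laws of their shapes are mutually absolutely continuous;
\item either $\alpha=\ta$ and $\tilde\kappa=c\kappa$ for some $c>0$, or both pairs are of Brownian type.
\end{enumerate}
\end{thm}

The factor $c$ cannot be removed, since it only changes the unit of time. The next theorem explains the exception. We call {\it Brownian shape} the law of the tree coded by a Brownian excursion conditioned to have height $1$.

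\begin{thm}[Brownian genealogies]\label{thm:2}
If $(\kappa,\alpha)$ is of Brownian type, then under the law of $\T$ biased by $H$, the tree $\T/H$ has the Brownian shape. Otherwise, the law of $\T/H$ is singular with respect to the Brownian shape.
\end{thm}

\begin{eg}\label{eg:B}
Let $\Bt$ be Euler's beta function. For $0<\alpha<1$,
\[
\kappa(q)=\Bt(q-\alpha,-\alpha)+\frac{q-2\alpha}{4\alpha}\,\Bt(-\alpha,-\alpha)
\]
is the cumulant of a model with drift and with dislocation measure $(u(1-u))^{-1-\alpha}du$. It is of Brownian type, because $\kappa(2\alpha)=0$ and
\[
\kappa'(2\alpha)=-\frac{\pi}{\alpha\sin\pi\alpha}\Big(1+\frac{\Gamma(1+2\alpha)}{2\Gamma(1+\alpha)^2}\cos\pi\alpha\Big)<0 .
\]
For $\alpha=1/2$ the drift vanishes and we recover the Brownian fragmentation of \cite{Ber02}. Cells erode for $\alpha<1/2$ and grow for $\alpha>1/2$. One stays in the Brownian class after adding a small Gaussian part, a small killing rate or rare bounded positive jumps, and then readjusting the drift.
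\end{eg}

If the law of the tree is known, rather than one sample, no exception remains. This strengthens the implication from the law to $(\kappa,\alpha)$ in \cite[Theorem 1.2]{Shi}, for the indices considered here.

\begin{cor}\label{cor:law}
Start both populations from a cell of size $1$. Then $\T$ and $\tilde\T$ have the same law if and only if $(\kappa,\alpha)=(\tilde\kappa,\ta)$.
\end{cor}

Our results do not cover non-binary or non-conservative divisions, nor the critical case $\inf\kappa=0$.

We now sketch the proof of Theorem \ref{thm:1}. Let $\beta$ be the Blumenthal--Getoor index of $\nu$. If $\nu$ is infinite and $\beta\neq\alpha$, the sizes can be recovered by counting the small subtrees along a branch. To do so for arbitrary $\nu$, we borrow the slowly varying weights of Patterson \cite{Pat}. If $\nu$ is finite, or in the {\it resonant} case $\beta=\alpha$, this method fails, and the sample only reveals certain mixtures of dilations of $\T$. We show that, outside the Brownian class, these mixtures determine the law of $\T$ up to a Mellin multiplier $\gamma$. The conservation of mass at divisions then gives a functional equation for $\gamma$, reminiscent of Lukacs' characterization of the gamma law \cite{Luk}. Its solutions are exponentials and ratios of gamma functions, and the latter lead back to the Brownian class.

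\paragraph{Organization of the paper}
Section \ref{sec:tree} collects first moment formulas and identifies the trees of Brownian type. Section \ref{sec:sample} determines what two models share when their shapes are not singular. Section \ref{sec:eq} solves the functional equation and completes the proofs.

\section{The genealogical tree}\label{sec:tree}

The letters $c$ and $C$ denote positive constants that may change from line to line. We call $z=x^\alpha$ the {\it scale} of a cell of size $x$, and set
\[
K(p):=\kappa(\alpha p),\qquad b:=\frac{\beta}{\alpha}=\inf\Big\{p\ge0:\int_{(0,1/2]}u^{\alpha p}\,\nu(du)<\infty\Big\}.
\]
Let $(d,D)$ be the interior of $\{p>0:K(p)<0\}$. Then $b\le d<D\le\infty$, and $K$ is finite on $(b,D)$. The letter $r$ always denotes a point of $(d,D)$.

\subsection{First moments}

Let $Q_z$ be the law of $\T$ when the ancestor has scale $z$, on the Gromov--Hausdorff space of rooted compact real trees. It is the law of $z\T$ under $Q:=Q_1$, and $\E$ denotes expectation when $z=1$. For $v\in\T$, write $|v|$ for its distance to the root, $\T_v$ for the subtree above $v$, and $z(v)$ for the scale of the cell at $v$. Let $\lambda$ be the length measure. The {\it mean semigroup} $P_tg(z)$ is the expectation of $\sum_{|v|=t}g(z(v))$, where the sum is over the cells alive at time $t$ and the ancestor has scale $z$. We put $\bar P_t:=t^{-1}\int_0^tP_s\,ds$.

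We use the following facts from \cite{BCR}; see also \cite{RW}.
\begin{enumerate}[label=(T\arabic*)]
\item\label{T1} (Chapter 2.) The tree $\T$ is compact and $\E[H^r]<\infty$. The path from the root to any point that is not a leaf is covered by finitely many cells. The branch points are the birth points, and each of them, $v$, carries exactly two subtrees $\T'_v$ and $\T''_v$.
\item\label{T2} (Theorem 5.13.) The law $Q$ depends only on $(\kappa,\alpha)$.
\item\label{T3} (Chapter 4.) Given the evolution up to time $t$, the subtrees above level $t$ are independent, with laws $Q_{z(v)}$.
\item\label{T4} (Chapter 5.) For $s>0$ with $K(s)<\infty$, let $\eta$ be under $\Pp^{(s)}$ a L\'evy process with Laplace exponent $K(s+\cdot)-K(s)$. For measurable $w,g\ge0$,
\begin{equation}\label{eq:mto}
\int_0^\infty w(t)P_tg(z)\,dt=z\int_0^\infty\e^{\tau K(s)}\,\E^{(s)}\Big[\e^{(1-s)\eta_\tau}g(z\e^{\eta_\tau})\,w\Big(z\int_0^\tau\e^{\eta_l}dl\Big)\Big]d\tau .
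\end{equation}
\end{enumerate}
For $s\in(d,D)$, formula \eqref{eq:mto} is the spinal decomposition with respect to the measure $z(v)^{s-1}\lambda(dv)$. The other values of $s$ follow by an Esscher transform. Two consequences are
\begin{equation}\label{eq:green}
\int_0^\infty P_t(y^{p-1})(z)\,dt=z^p\int_0^\infty\e^{\tau K(p)}d\tau\quad(p>0),\qquad
\bar P_tg(z)=\frac{z^r}{t}\int_0^t\E\big[g(Y_s)Y_s^{-r}\big]ds ,
\end{equation}
where $Y$ is a killed c\`adl\`ag process started from $z$, namely the Lamperti transform of a L\'evy process with exponent $K(r+\cdot)$.

A {\it shape functional} is a bounded measurable function $\phi\ge0$ of the shape. We set
\[
\rho_\phi(p):=\E[H^p\phi(\T)],\qquad \rho(p):=\E[H^p].
\]
The process $\xi$ leaves $[-1,1]$, or is killed, before time $h$ with probability $O(h)$. Hence $Q(H\le h)=O(h)$, and these functions are analytic in the strip $-1<\Re p<D$.

For a measure $\pi$ on $(0,\infty)$, write $\pi Q:=\int Q_z\,\pi(dz)$. The power measures $\pi_s(dz):=z^{-s}dz$ satisfy
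\begin{equation}\label{eq:power}
\pi_{1+p}Q\big(\psi(H)\phi\big)=\rho_\phi(p)\int_0^\infty\psi(h)\,h^{-1-p}\,dh .
\end{equation}
Define the {\it splitting kernel} by
\[
\Sp g(z):=z^{-1}\int_{(0,1)}g\big(zu^\alpha,z(1-u)^\alpha\big)\,\nu(du).
\]
Let $F,F_1,F_2\ge0$ be functionals of trees, and put $k_i(z):=Q_z(F_i)$. By \ref{T3} and the compensation formula,
\begin{align}
\pi Q\Big(\sum_{|v|=t}F(\T_v)\Big)&=(\pi P_t)Q(F),\label{eq:level}\\
\pi Q\Big(\sum_{v}w(|v|)\big[F_1(\T'_v)F_2(\T''_v)+F_1(\T''_v)F_2(\T'_v)\big]\Big)&=\int_0^\infty w(t)\,\pi P_t\Sp(k_1\otimes k_2)\,dt,\label{eq:branch}
\end{align}
where the second sum is over branch points.

Finally, let $m(du):=(u(1-u))^\alpha\nu(du)$, and let $\mm$ be the image of $m$ by $u\mapsto(u/(1-u))^\alpha$. A change of variables gives
\begin{equation}\label{eq:pair}
\pi_2\Sp(k_1\otimes k_2)=\int_0^\infty\pi_2(dy)\,k_2(y)\int_0^\infty\frac{k_1(yx)}{yx}\,\mm(dx).
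\end{equation}
The first condition of Definition \ref{defn:B} says exactly that $\mm(dx)=(C/\alpha)\,dx/x$.

\subsection{Evolution of power measures}

The next lemma is a version of the duality between self-similar Markov processes \cite{BY}. Put $A_\tau:=\int_0^\tau\e^{-\eta_l}dl$ and $\hat\tau_a:=\inf\{\tau:A_\tau>a\}$. On the event $\hat\tau_a<\infty$, put $\Xi_a:=\eta_{\hat\tau_a}$. Define
\[
f_s(a):=\E^{(s)}\big[\e^{K(s)\hat\tau_a};\ \hat\tau_a<\infty\big].
\]

\begin{lem}\label{lem:dual}
Let $0<s<D$ with $K(s)<\infty$. For measurable $\varphi\ge0$, the measure $(\varphi\pi_s)\bar P_t$ has density
\begin{equation}\label{eq:dual}
y\longmapsto\frac1t\int_0^t\E^{(s)}\Big[\e^{K(s)\hat\tau_{l/y}}\varphi\big(y\e^{-\Xi_{l/y}}\big);\ \hat\tau_{l/y}<\infty\Big]dl
\end{equation}
with respect to $\pi_s$. Moreover:
\begin{enumerate}[label=(\roman*)]
\item if $K(s)\le0$, then $f_s\le1$;
\item if $\theta:=r-s>0$, then $f_s(a)\le1+C(a^\theta+a^{\theta\wedge1/2})$, and $f_s(0+)=1$;
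\item if $s\le d$ and $K(s)\ge0$, then $\hat\tau_a<\infty$ almost surely; so $f_s\equiv1$ when $K(s)=0$, and $f_s>1$ when $K(s)>0$.
\end{enumerate}
\end{lem}

\begin{proof}
Integrate \eqref{eq:mto} against $\varphi\pi_s$, substitute $y=z\e^{\eta_\tau}$, and reverse $\eta$ at time $\tau$. The result is
\[
\int\pi_s(dy)\,g(y)\;\E^{(s)}\int_0^\infty\e^{\tau K(s)}\varphi(y\e^{-\eta_\tau})\,w(yA_\tau)\,y\e^{-\eta_\tau}d\tau .
\]
The change of variables $l=yA_\tau$ yields \eqref{eq:dual}. Claim (i) is clear.

Apply Jensen's inequality to the part of the integral $A_\tau$ over $[(\tau-1)^+,\tau]$. This gives
\[
\Pp^{(s)}(\hat\tau_a\ge\tau)\le a^\theta\,\E^{(s)}[A_\tau^{-\theta}]\le C\Big(\frac{a}{\tau\wedge1}\Big)^\theta\e^{(K(r)-K(s))\tau}.
\]
As $K(r)<0$, letting $\tau\to\infty$ proves (iii). For (ii) we may assume $K(s)>0$, and then
\[
f_s(a)\le1+K(s)\int_0^\infty\e^{K(s)\tau}\,\Pp^{(s)}(\hat\tau_a\ge\tau)\,d\tau .
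\]
We use the previous bound for $\tau\ge1$, and its consequence $C(a/\tau)^{\theta\wedge1/2}$ for $\tau\le1$. Finally, $\liminf_{a\to0}f_s(a)\ge1$ by Fatou's lemma.
\end{proof}

\subsection{Trees of Brownian type}

\begin{prop}\label{prop:B}
If $(\kappa,\alpha)$ is of Brownian type, then $\NN:=\pi_2Q$ is a multiple of the law of the tree coded by an excursion under It\^o's measure.
\end{prop}

\begin{proof}
Here $b=1$ and $d=2$, so $K(2)=0$. By Lemma \ref{lem:dual}, $\pi_2P_t=\pi_2$ for almost every $t$, and hence for every $t$ by scaling. By \eqref{eq:pair}, $\pi_2\Sp=c\,\pi_2\otimes\pi_2$ with $c=C/\alpha$. By \eqref{eq:power}, $\NN(H>h)=\rho(1)/h$.

Let $F$ take values in $[0,1]$ and vanish on $\{H\le h\}$. Mark each subtree $\T_v$ above level $t$ independently with probability $F(\T_v)$, and let $F_t(\T):=1-\prod_{|v|=t}(1-F(\T_v))$ be the probability that there is at least one mark. The marked points span a finite binary tree, which, when non-empty, has one more tip than it has branch points. Taking expectations over the marks, we get
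\[
F_t(\T)=\sum_{|v|=t}F(\T_v)-\sum_{v\text{ branch point},\ |v|<t}F_{t-|v|}(\T'_v)\,F_{t-|v|}(\T''_v).
\]
By \eqref{eq:level} and \eqref{eq:branch}, $\NN(F_t)=\NN(F)-\frac c2\int_0^t\NN(F_s)^2ds$. Therefore
\[
\NN(F_t)=\frac{\NN(F)}{1+ct\,\NN(F)/2}.
\]
This is a generating functional, and it depends on $F$ only through $\NN(F)$. Consequently, given their number, the subtrees above level $t$ that are higher than $h$ are i.i.d.\ with law $\NN(\cdot\mid H>h)$.

Weill \cite[Theorem 1.1]{Weill} proved that an infinite measure on rooted compact real trees with this property, with $\NN(H=0)=0$ and with $0<\NN(H>t)<\infty$ for all $t>0$, is the law of a L\'evy tree. The function $t\mapsto\NN(H>t)$ then solves $y'=-\Psi(y)$, where $\Psi$ is the branching mechanism \cite{DLG}. Thus $\Psi(y)=y^2/\rho(1)$, and the tree is Brownian.
\end{proof}

\section{What a single tree reveals}\label{sec:sample}

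From now on, objects attached to $(\tilde\kappa,\ta)$ carry a tilde, and $D_*:=D\wedge\tilde D$.

\subsection{Counting small subtrees}

Suppose that $\nu$ is infinite. Let $\nn$ be the image of $\Lambda|_{(-\infty,0)}$ by $y\mapsto(1-\e^y)^\alpha$. It describes the scales of daughters relative to their mother, and $\int h^q\nn(dh)$ is finite for $q>b$ and infinite for $q<b$.

Following \cite{Pat}, we choose a continuous non-increasing function $L$ on $(0,1]$, slowly varying at $0$, such that $L(1)=1$, $h^{b/2}L(h)$ is non-decreasing, and
\[
\int h^bL(h)\,\nn(dh)=\infty .
\]
If $b=0$, take $L=1$. If $b>0$, take $L$ proportional to $h^{-b/2j}$ on $[h_{j+1},h_j]$, where $h_1=1$ and $h_{j+1}\le h_j/2$ is so small that this interval contributes at least $1$ to the integral. The same $L$ can serve for two models with the same $b$. Put
\[
w_q(h):=h^qL(h)\ind{h\le1},\qquad Z_q:=\int w_q\,d\nn .
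\]
For $q>b$ we have $w_q\le1$ and $Z_q<\infty$, and $Z_q\uparrow\infty$ as $q\downarrow b$.

\begin{lem}\label{lem:count}
Let $\phi$ be a shape functional. Every sequence $q\downarrow b$ has a subsequence along which the following holds almost surely. For every segment $I$ of an ancestral line that contains no leaf, the subtrees $(\T_i)$ grafted on $I$ satisfy
\begin{equation}\label{eq:count}
\frac1{Z_q}\sum_iw_q(H(\T_i))\,\phi(\T_i)\longrightarrow\rho_\phi(b)\int_Iz(v)^{b-1}\lambda(dv).
\end{equation}
\end{lem}

\begin{proof}
Consider one cell, and let $z_\tau$ be its scale in the time of its L\'evy process. Record, for each daughter, her relative scale and her subtree divided by her initial scale. Up to the killing time, these pairs form a Poisson point process with intensity $\nn\otimes Q$. The sum in \eqref{eq:count} over the daughters born before $\tau$ thus has compensator
\[
\int_0^\tau dl\int\nn(dh)\,\E\big[w_q(z_lhH)\phi\big].
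\]
The probability measures $w_q\nn/Z_q$ concentrate at $0$ as $q\downarrow b$, and $w_q(xh)\le(x^q+x^{q-b/2})w_q(h)$ for $h\le1$ and $x>0$. Hence $Z_q^{-1}\int w_q(xh)\nn(dh)$ tends to $x^b$ and is at most $x^q+x^{q-b/2}$. Since $b<D$, dominated convergence shows that the compensator divided by $Z_q$ tends to $\rho_\phi(b)\int_0^\tau z_l^b\,dl$, locally uniformly in $\tau$.

As $w_q\le1$, the predictable bracket of the compensated sum is $O(Z_q)$. By Lenglart's inequality, the compensated sum is $o(Z_q)$ in probability, locally uniformly in $\tau$. A diagonal extraction gives almost sure convergence for all cells at once. It remains to note that $d\lambda=z_l\,dl$, and that $I$ is covered by finitely many cells. The finitely many points where $I$ passes from a mother to a daughter do not affect the limit.
\end{proof}

\begin{rem}
When $\nu$ is infinite and $\beta\ne\alpha$, Lemma \ref{lem:count} shows that the sizes of all cells are measurable functions of the tree $\T$.
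\end{rem}

\begin{prop}\label{prop:cases}
Suppose that (i) of Theorem \ref{thm:1} holds. Then one of the following cases occurs:
\begin{enumerate}[label=(\alph*)]
\item $\nu$ and $\tilde\nu$ are finite, and the shape has the same law under $Q$ and $\tilde Q$;
\item $b=\tilde b=1$, and $\pi_2Q=c\,\pi_2\tilde Q$ for some $c>0$;
\item $\alpha=\ta$, and $\tilde Q=Q_c$ for some $c>0$.
\end{enumerate}
\end{prop}

\begin{proof}
Give each ancestor an independent exponential scale. The law of $(\T/H,H)$ is then equivalent to the product of the law of the shape with Lebesgue measure. So the laws of $\T$ and $\tilde\T$ are not singular on infinite trees. Given countably many almost sure properties of the two models, we can therefore pick one realization of each, satisfying these properties, with the same infinite tree. Counting the branch points near the root shows that $\nu$ and $\tilde\nu$ are both finite or both infinite.

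Suppose they are finite. Consider the subtrees $\T'_v,\T''_v$ at the branch points $v$ that have exactly $n$ branch points below them. Given the evolution up to these points, their shapes are i.i.d.\ with the law of the shape under $Q$. Their number is a Galton--Watson process, which tends to infinity when $\T$ is infinite. So the empirical mean of a shape functional $\phi$ over these subtrees tends to $\rho_\phi(0)$, almost surely along a subsequence, and likewise to $\tilde\rho_\phi(0)$. This is case (a).

Suppose they are infinite. If $\tilde b<b$, then $w_b(h)\le Ch^q$ for some $q\in(\tilde b,b\wedge\tilde D)$. By compensation, $\sum_iw_b(H(\T_i))$ is then finite on every segment $I$ in the second model, while it is infinite in the first by Lemma \ref{lem:count}. By symmetry, $b=\tilde b$. We now apply Lemma \ref{lem:count} to both models, with the same $L$ and the same sequence, for the functionals $\phi$ and $1$. Taking the ratio gives $\rho_\phi(b)/\rho(b)=\tilde\rho_\phi(b)/\tilde\rho(b)$. If $b=1$, this is case (b) by \eqref{eq:power}.

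If $b\ne1$, then \eqref{eq:count} with $\phi=1$ shows that $Z_q/\tilde Z_q$ converges along the sequence, and that $z=c\tilde z$ holds $\lambda$-almost everywhere, with a deterministic $c$. At a branch point, the one-sided limits of $z$ satisfy $z_-^{1/\alpha}=z_1^{1/\alpha}+z_2^{1/\alpha}$. The same numbers satisfy this relation with $\ta$, so $\alpha=\ta$. The two ancestors share an initial segment, of some rational length. List the subtrees $\T_i$ grafted on it by decreasing initial scale $z_i$, breaking ties by birth time. The list is the same in both models. By the strong law of large numbers, the empirical measures of $(\T_i/z_i)$ and of $(\T_i/\tilde z_i)$ converge weakly to $Q$ and to $\tilde Q$. Hence $\tilde Q=Q_c$.
\end{proof}

\subsection{Matched pairs}

\begin{defn}\label{defn:int}
The two models are {\bf intertwined} if $\rho_\phi(p)\tilde\rho(p)=\tilde\rho_\phi(p)\rho(p)$ for every shape functional $\phi$ and every $p$ with $-1<\Re p<D_*$. A pair $(\pi,\tilde\pi)$ of measures on $(0,\infty)$ is {\bf matched} if $\pi Q=\tilde\pi\tilde Q$.
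\end{defn}

By \eqref{eq:level}, if $(\pi,\tilde\pi)$ is matched, then so is the pair obtained by applying $\bar P_t$ and its analogue for the second model. We shall also subtract matched pairs and obtain signed ones. This is legitimate when the tree measures involved are finite on the sets $\{h^{-1}<H<h\}$. By \eqref{eq:power}, that is so for any measure dominated by a finite combination of the $\pi_s$ with $0<s<D+1$, which covers every case below.

\begin{lem}\label{lem:mellin}
Let $(\pi,\tilde\pi)$ be matched, with $\pi\ne0$ and $\int z^p|\pi|(dz)<\infty$ for some $p\in(-1,D_*)$. Suppose that $\int z^p|\tilde\pi|(dz)<\infty$ too, which is automatic if both measures are positive. Then the models are intertwined.
\end{lem}

\begin{proof}
For positive measures, finiteness transfers by integrating $H^p$. Let $\hat\pi(q):=\int z^q\pi(dz)$ for $\Re q=p$. Integrating $H^q\phi$ and $H^q$ against $\pi Q=\tilde\pi\tilde Q$ gives $\hat\pi(q)\,(\rho_\phi\tilde\rho-\tilde\rho_\phi\rho)(q)=0$. The first factor is continuous and not identically zero on this line, and the second is analytic in the strip.
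\end{proof}

\begin{lem}\label{lem:finite}
In case (a) of Proposition \ref{prop:cases}, the models are intertwined.
\end{lem}

\begin{proof}
Condition the tree to have a branch point. Choose at random one of the two subtrees above the first branch point, and divide it by the height of that point. The law of the result depends only on the law of the shape. By the branching property it has the form $\pi Q$, and also $\tilde\pi\tilde Q$, for probability measures $\pi$ and $\tilde\pi$. Apply Lemma \ref{lem:mellin} with $p=0$.
\end{proof}

We next show that matched pairs remain matched after an instantaneous division.

\begin{lem}\label{lem:split}
Let $(\pi,\tilde\pi)$ be a matched pair of positive measures. Assume one of the following:
\begin{enumerate}[label=(\roman*)]
\item $\nu$ and $\tilde\nu$ are finite, and $\pi,\tilde\pi$ are multiples of $\pi_s$ for some $s\in(0,D_*)$;
\item $b=\tilde b=1$, $\pi\le C(\pi_{s_1}+\pi_{s_2})$ with $1<s_1\le s_2<D+1$, and $\tilde\pi$ satisfies such a bound with $\tilde D$ in place of $D$.
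\end{enumerate}
Then $(\pi\Sp)(Q\otimes Q)=(\tilde\pi\tilde\Sp)(\tilde Q\otimes\tilde Q)$, as measures on pairs of trees.
\end{lem}

\begin{proof}
Let $F_i=\psi_i(H)\phi_i$ for $i=1,2$, where $\psi_i\ge0$ is continuous with compact support in $(0,\infty)$. The functions $k_i(y):=Q_y(F_i)$ are continuous, and $k_i(y)\le C(y^r\wedge1)$ for every $r$. Put $k:=\Sp(k_1\otimes k_2)$. By \eqref{eq:branch}, the quantity $\pi\bar P_tk$ is the same for both models. It thus suffices to prove that $\pi\bar P_tk\to\pi k<\infty$ as $t\to0$.

In case (i), take $r>s$. We have $k(y)\le Cy^{-1}(y^{2r}\wedge1)$, which is integrable against $\pi_s+\pi_r$. The claim follows from Lemma \ref{lem:dual}(ii) and dominated convergence.

In case (ii), take $r>s_2-1$, then $s_0\in(1,s_1\wedge r)$ and $\varepsilon\in(0,s_0-1)$. We bound the factor of the smaller fragment by $C(yu^\alpha)^{1+\varepsilon}$, where $u\le1/2$, and the other factor by $C(y^r\wedge1)$. This shows that $k$ is continuous and that
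\[
k(y)\le Cy^\varepsilon(y^r\wedge1)\le Cy^r .
\]
By \eqref{eq:green}, $\bar P_tk(z)\to k(z)$ and $\bar P_tk(z)\le Cz^r$. As $z^r$ is $\pi$-integrable near $0$, the integrals over $(0,R]$ converge for every $R>1$. For $t\le1$, Lemma \ref{lem:dual}(ii) gives
\[
\int_R^\infty\bar P_tk\,d\pi\le CR^{s_0-s_1}\,\pi_{s_0}\bar P_tk\le CR^{s_0-s_1}\int k\,d(\pi_{s_0}+\pi_r).
\]
The last integral is finite, so we conclude by letting $R\to\infty$.
\end{proof}

\subsection{The resonant case}

In this subsection we are in case (b) of Proposition \ref{prop:cases}, so $(\pi_2,c\pi_2)$ is matched. Our aim is the following result.

\begin{prop}\label{prop:res}
In case (b), either the models are intertwined or both are of Brownian type.
\end{prop}

The proof consists in producing a matched pair to which Lemma \ref{lem:mellin} applies.

\begin{lem}\label{lem:d2}
In case (b), if $(d,\tilde d)\ne(2,2)$, then the models are intertwined.
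\end{lem}

\begin{proof}
Suppose first that $d<2$. Choose $d<r_1<r<r_2<2\wedge D$, and split $\pi_2$ at $z=1$. By \eqref{eq:green}, the part on $(0,1]$ contributes at most $|K(r)|^{-1}\int_0^1z^{r-2}dz<\infty$ to $\pi_2\bar P_1(y^{r-1})$. The other part is dominated by both $\pi_{r_1}$ and $\pi_{r_2}$. By Lemma \ref{lem:dual}(i), its image under $\bar P_1$ has density at most $y^{-r_1}\wedge y^{-r_2}$, which integrates $y^{r-1}$. So Lemma \ref{lem:mellin} applies to $\pi_2\bar P_1$, with $p=r-1\in(0,1)$. The case $\tilde d<2$ is symmetric.

We may now assume that $d>2$ and $\tilde d\ge2$. Then $0<K(2)<\infty$ and $0\le\tilde K(2)<\infty$. Let $\pi:=\pi_2\bar P_1-\pi_2$. By Lemma \ref{lem:dual}, $\pi$ has a strictly positive density and $\pi\le C(\pi_r+\pi_{2+\theta})$, where $\theta:=(r-2)\wedge1/2$. It is matched with a positive measure that satisfies the analogous bound.

Apply Lemma \ref{lem:split}, and integrate the first tree against a functional $F_1=\psi_1(H)$ as in its proof, with $\psi_1\not\equiv0$. We obtain a matched pair of positive measures whose first member $\pi'$ is non-zero. For $0<\delta<\theta/2$,
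\begin{align*}
\pi'(y^{1+\delta})&=\int\pi(dz)\,z^\delta\int k_1(zu^\alpha)(1-u)^{\alpha(1+\delta)}\nu(du)\\
&\le C\int\pi(dz)\,z^\delta\,(z^r\wedge z^{1+\delta})<\infty .
\end{align*}
Lemma \ref{lem:mellin} applies again.
\end{proof}

Call a $C^1$ function $\varphi:(0,\infty)\to[0,\infty)$ {\it tempered} if $\varphi(y)+|y\varphi'(y)|\le C_\varepsilon(y^\varepsilon+y^{-\varepsilon})$ for every $\varepsilon>0$.

\begin{lem}\label{lem:temp}
In case (b), suppose that $d=\tilde d=2$ and that the models are not intertwined. If $\varphi$ and $\tilde\varphi$ are tempered and $(\varphi\pi_2,\tilde\varphi\pi_2)$ is matched, then $\varphi$ is constant.
\end{lem}

\begin{proof}
Here $K(2)=0$. Fix $0<\theta<(D_*-2)\wedge1/2$ and $0<\varepsilon<\theta/8$. By the Esscher transform, $\E^{(2)}[\e^{\pm3\varepsilon\Xi_a}]=f_{2\pm3\varepsilon}(a)$. We use Lemma \ref{lem:dual}(i) for $s=2+3\varepsilon$, and Lemma \ref{lem:dual}(ii) for $s=2-3\varepsilon$ with two values of $r$. This gives
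\[
\E^{(2)}[\cosh(3\varepsilon\Xi_a)-1]\le C(a^\theta\wedge a^{4\varepsilon}).
\]
Since $\varphi$ is tempered,
\[
|\varphi(y\e^{-x})-\varphi(y)|\le C(y^\varepsilon+y^{-\varepsilon})|x|\e^{\varepsilon|x|}\le C(y^\varepsilon+y^{-\varepsilon})(\cosh(3\varepsilon x)-1)^{1/2}.
\]
Fix $t>0$. By \eqref{eq:dual} and Jensen's inequality, the density of the signed measure $(\varphi\pi_2)\bar P_t-\varphi\pi_2$ is bounded in absolute value by
\[
Cy^{-2}(y^\varepsilon+y^{-\varepsilon})(y^{-\theta/2}\wedge y^{-2\varepsilon}).
\]
This integrates $y^p$ for $1+3\varepsilon<p<1+\theta/2-\varepsilon$. The same holds for the second model, and the two signed measures are matched. By Lemma \ref{lem:mellin}, the first one vanishes.

Let $\hat Y_t:=y\exp(-\Xi_{t/y})$, which is the Lamperti transform of $-\eta$ started from $y$. The bounds above make $\int_0^t\E^{(2)}[\varphi(\hat Y_l)]\,dl$ continuous in $y$, and its integrand right-continuous in $l$. So $\E^{(2)}[\varphi(\hat Y_t)]=\varphi(y)$ for all $t$ and $y$, and $\varphi(\hat Y)$ is a martingale. Stop it at time $(yA_1)\wedge t$ and let $t\to\infty$. As $\sup_{l\le1}\e^{\varepsilon|\eta_l|}$ is integrable, we obtain
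\[
\varphi(y)=\E^{(2)}[\varphi(y\e^{-\eta_1})],\qquad y>0 .
\]
The law of $\eta_1$ is non-lattice, because $\nu$ is infinite. By Deny's theorem \cite{Deny}, a non-negative continuous solution of this equation is a combination of the powers $y^q$ with $\E^{(2)}[\e^{-q\eta_1}]=1$. There are at most two such $q$, and only $q=0$ is compatible with $\varphi$ being tempered.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:res}]
Suppose that the models are not intertwined. By Lemma \ref{lem:d2}, $d=\tilde d=2$. By symmetry, it remains to show that $\mm$ is a multiple of $dx/x$. Since $b=1$, we have $\int(x\wedge x^{-1})^\varepsilon\,\mm(dx)<\infty$ for every $\varepsilon>0$.

Let $F=\psi(H)\phi$, where $\psi\ge0$ is $C^1$ with compact support in $(0,\infty)$. Put $\bar k(y):=Q_y(F)/y$ and
\[
\varphi_F(y):=\int\bar k(yx)\,\mm(dx).
\]
We have $\bar k(y)+|y\bar k'(y)|\le C(y\wedge y^{-1})$, so $\varphi_F$ is tempered. By Lemma \ref{lem:split} and \eqref{eq:pair}, the pair $(\varphi_F\pi_2,c\,\tilde\varphi_F\pi_2)$ is matched. Lemma \ref{lem:temp} shows that $\varphi_F$ is constant. For two such functionals, \eqref{eq:pair} equals $\varphi_{F_1}\,\pi_2Q(F_2)$, and it is symmetric in $F_1,F_2$. Therefore $\varphi_F=C\,\pi_2Q(F)$, with $C$ independent of $F$.

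Now let $\chi\ge0$ be $C^1$ with compact support in $(0,\infty)$. The function $\varphi^\chi(y):=\int\chi(x/y)\,\mm(dx)$ is tempered. By Fubini's theorem,
\[
(\varphi^\chi\pi_2)Q(F)=\int_0^\infty\chi(1/y)\,\varphi_F(y)\,\frac{dy}y=C_\chi\,\pi_2Q(F)=c\,C_\chi\,\pi_2\tilde Q(F).
\]
Thus $\varphi^\chi\pi_2$ is matched with a multiple of $\pi_2$, and $\varphi^\chi$ is constant by Lemma \ref{lem:temp}. As $\chi$ is arbitrary, $\mm$ is invariant under dilations.
\end{proof}

\section{Intertwined growth-fragmentations}\label{sec:eq}

In this section, up to the proofs of the main results, the models are assumed to be intertwined. We set
\[
\gamma(p):=\rho(p)/\tilde\rho(p),\qquad -1<p<D_* .
\]
This function is positive and real-analytic, with $\gamma(0)=1$. If $F\ge0$ satisfies $F(x\T)=x^pF(\T)$ for all $x>0$, then $Q(F)=\gamma(p)\tilde Q(F)$. By \eqref{eq:power}, the pair $(\pi_{1+p},\gamma(p)\pi_{1+p})$ is matched.

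\subsection{Two functional equations}

\begin{lem}\label{lem:E1}
On some non-empty open subinterval of $(0,D_*)$, both $K$ and $\tilde K$ are negative and
\begin{equation}\label{eq:E1}
\gamma(p)K(p)=\gamma(p-1)\tilde K(p).
\end{equation}
\end{lem}

\begin{proof}
By symmetry, assume $D=D_*$, and let $p\in(d,D)$. The functional $F=\int_\T H(\T_v)^{p-1}\lambda(dv)$ is homogeneous of degree $p$. By \eqref{eq:level} and \eqref{eq:green},
\[
Q(F)=\frac{\rho(p-1)}{|K(p)|},\qquad \tilde Q(F)=\tilde\rho(p-1)\int_0^\infty\e^{\tau\tilde K(p)}d\tau .
\]
The claim follows from $Q(F)=\gamma(p)\tilde Q(F)$.
\end{proof}

For the rest of this subsection and in the next one, we also assume that either $\nu$ and $\tilde\nu$ are finite, or $b=\tilde b=1$. For $p,q>0$, put
\[
M(p,q):=\int_{(0,1)}u^{\alpha p}(1-u)^{\alpha q}\,m(du)<\infty .
\]

\begin{lem}\label{lem:E2}
The function $\gamma$ extends to a positive real-analytic function on $(-1,\infty)$. With $G(p):=\log(\gamma(1+p)/\gamma(1))$, we have
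\begin{equation}\label{eq:E2}
\tilde M(p,q)=\gamma(1)\,\e^{G(p)+G(q)-G(p+q)}\,M(p,q),\qquad p,q>0 .
\end{equation}
\end{lem}

\begin{proof}
Let $N(p,q):=\int u^{\alpha p}(1-u)^{\alpha q}\nu(du)$, which is positive and real-analytic on $(b,\infty)^2$. Take $p,q>b$ close to $b$, and $s=p+q$. Lemma \ref{lem:split} applies to $(\pi_s,\gamma(s-1)\pi_s)$. Integrate its conclusion against $(H_1/H_2)^p\ind{1\le H_2\le2}$, where $H_1,H_2$ are the heights of the two trees. Up to a factor depending only on $s$, the first side gives $N(p,q)\rho(p)\rho(q)$. Hence
\begin{equation}\label{eq:N}
\gamma(p)\gamma(q)N(p,q)=\gamma(p+q-1)\tilde N(p,q).
\end{equation}
In particular, $\partial_p\partial_q\log(N/\tilde N)=(\log\gamma)''(p+q-1)$ near $(b,b)$. By analyticity, the left-hand side is a function of $p+q$ on all of $(b,\infty)^2$. This extends $(\log\gamma)''$, and hence $\log\gamma$, analytically to $(-1,\infty)$. Then \eqref{eq:N} holds for all $p,q>b$, again by analyticity. Finally, $M(p,q)=N(1+p,1+q)$.
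\end{proof}

\subsection{Solving the equations}

\begin{prop}\label{prop:equal}
If $\alpha=\ta$, then $\tilde Q=Q_c$ for some $c>0$.
\end{prop}

\begin{proof}
Let $a=1/\alpha$. The symmetry of $m$ gives $M(p+a,p)=M(p,p)/2$, and likewise for $\tilde M$. By \eqref{eq:E2}, the function $R(p):=G(p+a)-G(p)$ satisfies $R(2p)=R(p)$. It is continuous at $0$, so it is constant. Hence $\tilde M(p+ja,q)/M(p+ja,q)$ does not depend on the integer $j\ge0$. A finite measure on $(0,1)$ is determined by its moments, so $\tilde m$ is a multiple of $m$. By \eqref{eq:E2}, $G$ is then linear on $(0,\infty)$. Analyticity and $\gamma(0)=1$ give $\gamma(p)=c^{-p}$ on $(-1,\infty)$. Thus $\tilde\rho_\phi(p)=c^p\rho_\phi(p)$ for every $\phi$, which means that $\tilde Q=Q_c$.
\end{proof}

\begin{prop}\label{prop:diff}
If $\alpha\ne\ta$, then both models are of Brownian type, and there are $c_1,c_2>0$ such that
\begin{equation}\label{eq:gamma}
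\gamma(p)=c_1c_2^p\,\frac{\Gamma(\ta(p-1))}{\Gamma(\alpha(p-1))}.
\end{equation}
\end{prop}

\begin{proof}
By symmetry, assume $\alpha<\ta$.

\medskip\noindent
{\it Step 1: $m$ and $\tilde m$ are infinite.}
Letting $q\downarrow0$ in \eqref{eq:E2} gives $\tilde M(p,0+)=\gamma(1)M(p,0+)$. Suppose that one of the two measures is finite. Then so is the other, and the image $\mu$ of $\gamma(1)m$ by $u\mapsto u^\alpha$ equals the image of $\tilde m$ by $u\mapsto u^{\ta}$. By the symmetry of $m$ and of $\tilde m$,
\[
\int(1-x^{1/\alpha})^\alpha\,\mu(dx)=\int x\,\mu(dx)=\int(1-x^{1/\ta})^{\ta}\,\mu(dx).
\]
This is impossible, as the first integrand is strictly larger than the last on $(0,1)$. So $m$ and $\tilde m$ are infinite, and in particular $b=\tilde b=1$.

\medskip\noindent
{\it Step 2: $\e^{G'}$ is regularly varying at infinity with index $\ta-\alpha$.}
Let
\[
I(p,q):=\max\{p\log u+q\log(1-u):u\in\operatorname{supp}m\},\qquad p,q>0 .
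\]
By Laplace's method, $n^{-1}\log M(np,nq)\to\alpha I(p,q)$ as $n\to\infty$. These functions are convex, so their gradients converge wherever $I$ is differentiable. As $I$ is homogeneous, this includes the points $(x,1-x)$ for all but countably many $x\in(0,1)$. Differentiating the logarithm of \eqref{eq:E2} in $p$, we get, for all but countably many $x$,
\[
G'(nx)-G'(n)\longrightarrow(\ta\,\partial_p\tilde I-\alpha\,\partial_pI)(x,1-x).
\]
By the characterization theorem \cite[Theorem 1.4.1]{BGT}, $\e^{G'}$ is regularly varying with some index $A$, and the limit is $A\log x$. In the same way, the derivatives in $q$ give $A\log(1-x)$. Euler's identity and continuity yield
\[
(\ta\tilde I-\alpha I)(x,1-x)=A\,I_0(x),\qquad\text{where }I_0(x):=x\log x+(1-x)\log(1-x)<0 .
\]
Now $I(x,1-x)\le I_0(x)$, with equality on the support of $m$, and likewise for $\tilde I$. Taking $x$ in the support of $m$ gives $A\ge\ta-\alpha$. Taking $x$ in the support of $\tilde m$ gives $A\le\ta-\alpha$.

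\medskip\noindent
{\it Step 3: proof of \eqref{eq:gamma}.}
The function $L_0(p):=p^{\alpha-\ta}\e^{G'(p)}$ is slowly varying. Fix $q>0$. By the uniform convergence theorem, $G(p+q)-G(p)=qG'(p)+o(1)$ as $p\to\infty$. So \eqref{eq:E2} gives
\begin{equation}\label{eq:asym}
p^{\ta q}L_0(p)^q\,\tilde M(p,q)\sim\gamma(1+q)\,p^{\alpha q}M(p,q),\qquad p\to\infty .
\end{equation}
As $m$ may be irregular, we average this relation over $p$. For a positive continuous slowly varying function $L$ on $[1,\infty)$ and $\varepsilon>0$, put
\[
S_\varepsilon(L):=\int_{(0,1/2]}u^\varepsilon L(1/u)\,m(du)<\infty .
\]
By symmetry, $M(p,q)=\int(1-u)^{\alpha p}u^{\alpha q}m(du)$. Potter's bounds show that, as $u\to0$ and uniformly in $\varepsilon\in[0,\alpha q/2]$,
\[
u^{\alpha q}\int_1^\infty p^{\alpha q-\varepsilon-1}L(p)(1-u)^{\alpha p}\,dp\sim\Gamma(\alpha q-\varepsilon)\,\alpha^{\varepsilon-\alpha q}\,u^\varepsilon L(1/u).
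\]
For any $u_0>0$, the integral of the left-hand side against $m$ over $[u_0,1)$ stays bounded as $\varepsilon\downarrow0$. Consequently
\[
\int_1^\infty p^{\alpha q-\varepsilon-1}L(p)M(p,q)\,dp\sim\Gamma(\alpha q)\,\alpha^{-\alpha q}\,S_\varepsilon(L),\qquad\varepsilon\downarrow0,
\]
as soon as one of the two sides tends to infinity. Integrating \eqref{eq:asym} against $p^{-\varepsilon-1}L(p)\,dp$, we obtain
\begin{equation}\label{eq:S}
\tilde S_\varepsilon(LL_0^q)\sim g(q)\,S_\varepsilon(L),\qquad g(q):=\gamma(1+q)\,\frac{\Gamma(\alpha q)\,\alpha^{-\alpha q}}{\Gamma(\ta q)\,\ta^{-\ta q}},
\end{equation}
again as soon as one side tends to infinity.

By Step 1, $S_\varepsilon(1)\to\infty$. For $q,q'>0$, two applications of \eqref{eq:S} give
\[
g(q+q')\,S_\varepsilon(1)\sim\tilde S_\varepsilon(L_0^{q+q'})\sim g(q)\,S_\varepsilon(L_0^{q'}).
\]
So $g(q+q')/g(q)$ does not depend on $q$, and $\log g$ is affine. This proves \eqref{eq:gamma} for $p>1$, and hence on $(-1,\infty)$ by analytic continuation.

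\medskip\noindent
{\it Step 4: the dislocation measures.}
Let $J(p,q):=\Bt(p,q)^{-1}\int u^p(1-u)^q\,m(du)$. By \eqref{eq:gamma}, equation \eqref{eq:E2} becomes
\begin{equation}\label{eq:J}
\tilde J(\ta p,\ta q)=c\,J(\alpha p,\alpha q).
\end{equation}
By Stirling's formula, as $n\to\infty$, locally uniformly in $x\in(0,1)$ and uniformly in $u$,
\[
\frac{u^{nx}(1-u)^{n(1-x)}}{\Bt(nx,n(1-x))}\sim\sqrt{\frac{nx(1-x)}{2\pi}}\,\exp\Big(-nx\log\frac xu-n(1-x)\log\frac{1-x}{1-u}\Big).
\]
Laplace's method then gives the vague convergence on $(0,1)$
\begin{equation}\label{eq:vague}
J(nx,n(1-x))\,dx\longrightarrow x(1-x)\,m(dx).
\end{equation}
Hence $\tilde m=cm$, and \eqref{eq:J} says that $J$ is invariant under dilation by $\ta/\alpha>1$. Using \eqref{eq:vague} along geometric sequences, we see that $h(x):=J(nx,n(1-x))$ does not depend on $n>0$. It is the density of $x(1-x)m(dx)$, and it is smooth.

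From $u+(1-u)=1$ we get $(p+q)J(p,q)=pJ(p+1,q)+qJ(p,q+1)$, that is,
\[
h(x)=x\,h\Big(x+\frac{1-x}{n+1}\Big)+(1-x)\,h\Big(x-\frac x{n+1}\Big).
\]
Letting $n\to\infty$ gives $h''=0$, and $h$ is constant by symmetry. So $\nu$ and $\tilde\nu$ have the form required in Definition \ref{defn:B}.

\medskip\noindent
{\it Step 5: $d=\tilde d=2$.}
The right-hand side of \eqref{eq:gamma} has a pole at $p=1-1/\ta$, whereas $\gamma$ is finite on $(-1,\infty)$. Hence $\alpha<\ta\le1/2$. The negative jumps of $\xi$ thus have bounded variation, and computing a beta integral gives
\[
K(p)=C\,\Gamma(-\alpha)\frac{\Gamma(\alpha(p-1))}{\Gamma(\alpha(p-2))}+K_0(p),\qquad1<p<D .
\]
Here $K_0$ is a constant plus the Laplace exponent of a L\'evy process without negative jumps. It is analytic in $\Re p<D$ and convex on $(-\infty,D)$, so it either vanishes identically or has at most two real zeros. By \eqref{eq:E1} and \eqref{eq:gamma}, the meromorphic function
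\[
K(p)\frac{\Gamma(\alpha(p-2))}{\Gamma(\alpha(p-1))}=C\,\Gamma(-\alpha)+K_0(p)\frac{\Gamma(\alpha(p-2))}{\Gamma(\alpha(p-1))},\qquad\Re p<D_*,
\]
is proportional to its analogue for the second model. If $K_0\equiv0$, it has no pole. Otherwise its poles are, with finitely many exceptions, exactly the points $2-j/\alpha$ for integers $j\ge0$. Since $\alpha\ne\ta$, the two sets of poles can agree only if $K_0\equiv\tilde K_0\equiv0$. As $\Gamma<0$ on $(-1,0)$, the functions $K$ and $\tilde K$ are then positive on $(1,2)$ and negative on $(2,\infty)$. This means that $d=\tilde d=2$.
\end{proof}

\subsection{Proofs of the main results}

\begin{proof}[Proof of Theorem \ref{thm:1}]
$(iii)\Rightarrow(ii)$: Multiplying $\kappa$ by $c$ divides all distances by $c$. So in the first alternative the shapes have the same law, by \ref{T2}. In the second, Proposition \ref{prop:B} and \eqref{eq:power} with $p=1$ show that both laws are equivalent to the Brownian shape.

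$(ii)\Rightarrow(i)$ is obvious.

$(i)\Rightarrow(iii)$: Suppose that the two pairs are not both of Brownian type. In cases (a) and (b) of Proposition \ref{prop:cases}, the models are intertwined, by Lemma \ref{lem:finite} and Proposition \ref{prop:res}. Proposition \ref{prop:diff} then forces $\alpha=\ta$, and Proposition \ref{prop:equal} gives $\tilde Q=Q_c$. So case (c) always holds. In that case the models are intertwined with $\gamma(p)=c^{-p}$, and Lemma \ref{lem:E1} gives $\tilde\kappa=\kappa/c$ on an open interval. A translate of $\kappa$ is the Laplace exponent of a L\'evy process, so $\kappa$ is determined by its values on such an interval. Hence $\tilde\kappa=\kappa/c$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:2}]
The first claim follows from Proposition \ref{prop:B} and \eqref{eq:power} with $p=1$. For the second, let $(\tilde\kappa,\ta)$ be any pair from Example \ref{eg:B}. The law of its shape is equivalent to the Brownian shape. If $\T/H$ is not singular with respect to it, then (i) of Theorem \ref{thm:1} holds. Both alternatives of (iii) imply that $(\kappa,\alpha)$ is of Brownian type.
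\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:law}]
One direction is \ref{T2}. Conversely, if $Q=\tilde Q$, then the models are intertwined with $\gamma\equiv1$, and Proposition \ref{prop:cases} applies. In case (c) we have $\alpha=\ta$. In cases (a) and (b) we also have $\alpha=\ta$, by Proposition \ref{prop:diff}, because \eqref{eq:gamma} is not constant when $\alpha\ne\ta$. Lemma \ref{lem:E1} then gives $\kappa=\tilde\kappa$.
\end{proof}

\end{document}
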